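\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dH}{d_{\mathrm{Hel}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{\bf Discretization error in total variation and the likelihood\\
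of equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ solve a uniformly elliptic rough differential equation driven by a multidimensional
fractional Brownian motion $X$ with Hurst index $H\in(\frac14,1)$, and let $Y$ be observed on a mesh
of width $\delta=1/n$. The observations depend on the L\'evy areas of $X$ inside the cells. We show
that replacing $X$ by its conditional expectation given the mesh changes the joint law of all $n$
observations by $O(\delta^{2H-1/2})$ in Hellinger distance, uniformly over a nonparametric class of
coefficients. The rate is sharp, also in total variation. This bounds the weak error of every
bounded measurable function of the data and, for a square noise coefficient, gives an explicit,
asymptotically exact likelihood. The piecewise-linear interpolant does not have this property: for
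every $H<\frac12$ its law can be asymptotically singular to the true one. Finally, for a square
noise coefficient we prove local asymptotic mixed normality on the whole range $(\frac14,1)$. The
Fisher information is given by the same formula as for diffusions.
\end{abstract}

\section{Introduction}

Let $X$ be a two-sided fractional Brownian motion (fBm) in $\RR^d$ with independent components and
Hurst index $H\in(\frac14,1)$. Let $\mathbf X$ be its natural lift \cite{CQ}, and consider
\begin{equation}\label{eq:rde}
 dY_t=V_0(Y_t)\,dt+V(Y_t)\,d\mathbf X_t,\qquad Y_0=y_0\in\RR^m,\quad t\in[0,1].
\end{equation}
An observer sees the \emph{mesh data} $\cY=(Y_{j\delta})_{1\le j\le n}$, where $\delta=1/n$.

Motivated by inference from discrete observations, Huber \cite{Huber} determined what
piecewise-linear interpolation does to the truncated signature of $X$. The error in mean has
exponent $\min(2H,4H-1)$, and the error in $L^2$ has exponent $2H-\frac12$. Inference on a model such
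as \eqref{eq:rde} needs more than bounds for a fixed smooth functional, because likelihoods and
volatility estimators use all $n$ observations and magnify the smallest scale. We therefore study
the error in the whole law of $\cY$, in the distances
\[
 \dTV(P,Q)=\sup_E|P(E)-Q(E)|\ \le\ \dH(P,Q)=\Bigl(\int\bigl(\sqrt{dP}-\sqrt{dQ}\bigr)^2\Bigr)^{1/2}.
\]

\paragraph{The setting.} Given positive numbers $L=(L_k)_{k\ge0}$, let $\mathcal V(L)$ be the class of
triples $(y_0,V_0,V)$, with $V_0:\RR^m\to\RR^m$ and $V:\RR^m\to\RR^{m\times d}$ smooth, such that
\[
 \|V_0\|_{C_b^k}+\|V\|_{C_b^k}\le L_k\quad(k\ge0),\qquad VV^\top\ge L_0^{-1}I .
\]
The vector fields need not commute. We compare $X$ with three interpolants. The first is
\[
 \bar X_t=\E[X_t\mid X_{k\delta},\ k\in\ZZ],
\]
a fractional spline \cite{BU}. It is a series in the mesh increments of $X$. The second, $X^\circ$,
keeps the $n$ terms of that series whose increments lie in $[0,1]$; see \eqref{eq:spline}. The third
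is the piecewise-linear interpolant. All three have finite $q$-variation on $[0,1]$ for some $q<2$, so
they drive \eqref{eq:rde} in the Young sense. We write $P$ for the true law of $\cY$, and $\bar P$,
$P^\circ$, $P^{\rm lin}$ for its law under these three drivers.

\paragraph{The mechanism.} By ellipticity, the area in a cell acts on the data like a perturbation
of the increment of the driver, of relative size $\delta^H$. A systematic perturbation of this size
is detected by $n$ observations once $n\delta^{2H}\to\infty$, that is, for $H<\frac12$. A
conditionally centred perturbation is felt only through its covariance, and the squared distance
drops to $n\delta^{4H}=\delta^{4H-1}$. The area of $\bar X$ is the conditional mean of the true area,
while a straight segment has no area. Our bound involves $\int f^{-2}$, where $f$ is the spectral
density of fractional Gaussian noise. This integral is finite exactly when $H>\frac14$.

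\paragraph{Main result 1: the law of the mesh data.} Uniformly over $\mathcal V(L)$,
\[
 \dH(P,\bar P)\le C\delta^{2H-1/2},\qquad \dH(P,P^\circ)\le C\delta^{\min(2H-1/2,\,H)}
\]
(Theorem~\ref{thm:main}). So the three experiments indexed by $\mathcal V(L)$ are asymptotically
equivalent in the sense of Le Cam. The law $P^\circ$ is the image of an $nd$-dimensional Gaussian
vector under a smooth map. For $d=m$ this gives an explicit likelihood
(Corollary~\ref{cor:lik}).

\paragraph{Main result 2: sharpness, and the failure of linear interpolation.} For one equation with
$d=m=3$, both $\dH(P,\bar P)$ and $\dTV(P,\bar P)$ have exact order $\delta^{2H-1/2}$ for every
$H\in(\frac14,1)$. For the same equation $\dTV(P,P^{\rm lin})\to1$ when $H<\frac12$
(Theorem~\ref{thm:sharp}). Thus the Wong--Zakai approximation converges pathwise, and yet one
sampled trajectory can tell it from the solution.

\paragraph{Main result 3: the information in the mesh data.} Let $d=m$ and let the coefficients
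depend smoothly on a parameter $\theta$. The true model is locally asymptotically mixed normal (LAMN)
at rate $\sqrt n$, with information
\[
 \mathcal I_{ik}=\frac12\int_0^1\tr\bigl(a^{-1}\partial_{\theta_i}a\;a^{-1}\partial_{\theta_k}a\bigr)(Y_t)\,dt,
 \qquad a=VV^\top
\]
(Theorem~\ref{thm:lamn}). When $\mathcal I$ is almost surely invertible, $\mathcal I^{-1}$ is therefore
the asymptotic efficiency bound \cite{Jeg}.

\paragraph{Related work.} Strong rates arbitrarily close to $2H-\frac12$ for $H\le\frac12$ are due to
Friz and Riedel \cite{FR}. For $H\in(\frac13,\frac12)$, Le\'on, Liu and Tindel \cite{LLT} prove weak
rates arbitrarily close to $4H-1$ for a modified Euler scheme and smooth functions of one marginal.
Inahama and Naganuma \cite{IN} treat the Wong--Zakai approximation of the density at one time. Here
the test function is only measurable and its number of arguments grows with $n$.

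Papavasiliou and Taylor \cite{PT} proposed an approximate likelihood based on piecewise-linear
drivers. Our likelihood follows their change of variables, and Main result~2 explains why we change
the interpolant. For scalar diffusions, equivalence with the Euler scheme is proved in \cite{GL}.
That ellipticity allows Brownian areas to be absorbed into the driver is the idea of
\cite{CMT,Davie}. At $H=\frac12$, Main result~3 is due to Gobet \cite{Gobet}, whose representation of
the score as a divergence we use. For fractional noise, local asymptotic normality is known for
the noise itself \cite{BF} and for drift parameters under additive noise and continuous observation
\cite{LNT}. We know of no earlier total variation approximation of the mesh data, and no LAMN theorem,
for noncommuting vector fields and $H\ne\frac12$.

We also borrow the integrability argument of \cite{CLL}, the use of independent copies to bound
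Malliavin derivatives \cite{Inahama}, and the treatment of weighted sums as multiple divergences
\cite{NN}. Lemma~\ref{lem:spline}(c) is the decorrelation bound of \cite[\S6]{Huber}.

\paragraph{Organisation.} Section~\ref{sec:spline} describes the spline, and \S\ref{sec:setup}
provides moment and integration-by-parts lemmas. The three main results are proved in
\S\S\ref{sec:main}--\ref{sec:lamn}. Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries: the fractional spline}\label{sec:spline}

\subsection{Notation}
From now on we multiply time by $n$ and the driver by $n^H$. Then $X$ is again an fBm, the cells are
$I_j=[j,j+1]$, and $Y_j$ is the $j$-th observation. The equation driven by a path $x$ becomes
\begin{equation}\label{eq:cell}
 dY=\eps\bigl(V(Y)\,dx+\beta V_0(Y)\,dt\bigr)\quad\text{on }[0,n],\qquad
 \eps=n^{-H},\quad\beta=n^{H-1}.
\end{equation}
We put
\[
 \eta=\sqrt n\,\eps^2=\delta^{2H-1/2},\qquad \kappa=n^{(1/2-H)_+},\qquad \omega=\kappa(\eps+\beta).
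\]
Both $\eta$ and $\omega$ tend to $0$. Let $\rho(k)=(1+|k|)^{-1-2H}$. Let $\bar\rho(k)=(1+|k|)^{2H-2}$
if $H\ne\frac12$, and $\bar\rho=\rho$ if $H=\frac12$. Then
\begin{equation}\label{eq:rho}
 \rho*\rho\le C\rho,\qquad\rho\le\bar\rho,\qquad
 \sum_{|k|\le n}\bar\rho(k)\le Cn^{(2H-1)_+}\le C\,\frac{\eps+\beta}{\eps}.
\end{equation}
Constants depend on $H,d,m,L$ and never on $n$.

Let $\cH$ be the Cameron--Martin space of $X$. A finite linear combination $\xi$ of increments of a
path is identified with its representative in $\cH$, so that
$\langle\xi,\xi'\rangle=\E[\xi(X)\xi'(X)]$. Let $\cH_j$ consist of those $\xi$ that use only increments
inside $I_j$. We write $\Delta_jx=x_{j+1}-x_j$, and abbreviate $\Delta_jX$ to $\Delta_j$.

We fix $p>1/H$ and $q\in[1,2)$ with $1/p+1/q>1$ such that restriction to $[0,1]$ maps $\cH$
continuously into the paths of finite $q$-variation. This is possible with $p<4$, and with $p<2$ if
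$H>\frac12$; see \cite{FV06} and \cite[Ch.~15]{FV}.

\subsection{Locality of the spline}
We describe one component. The stationary sequence $(\Delta_j)$ has a spectral density
$f(\lambda)\asymp|\lambda|^{1-2H}$ on $[-\pi,\pi]$, with respect to $d\lambda/2\pi$. Let $\zeta_k$
correspond to $e^{ik\lambda}/f$ under the isometry $\Delta_j\mapsto e^{ij\lambda}$ into $L^2(f)$, and
put $\Psi_k(t)=\E[X_t\zeta_k]$. Then $\Psi_k\in\cH$ and
\[
 \Delta_j\Psi_k=\one_{j=k},\qquad\langle\Psi_j,\Psi_k\rangle=\gamma_{j-k},
\]
where the $\gamma_k$ are the Fourier coefficients of $1/f$. The residual $Z=X-\bar X$ is independent
of $(\Delta_j)$ and vanishes at the integers. We have
\begin{equation}\label{eq:spline}
 \bar X=\sum_{k\in\ZZ}\Psi_k\Delta_k,\qquad\text{and we define}\qquad X^\circ=\sum_{0\le k<n}\Psi_k\Delta_k .
\end{equation}
The following lemma justifies the series. It takes the place of the Markov property in all later
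estimates.

\begin{lemma}[decay between cells]\label{lem:spline}
For $\xi\in\cH_j$ and $\xi'\in\cH_k$:
\begin{enumerate}
\item[(a)] $|\xi(\Psi_k)|\le C\rho(j-k)\|\xi\|$;
\item[(b)] $|\E[\xi(Z)\xi'(Z)]|\le C\rho(j-k)\|\xi\|\|\xi'\|$;
\item[(c)] $|\langle\xi,\xi'\rangle|\le C\bar\rho(j-k)\|\xi\|\|\xi'\|$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] $|\gamma_k|\le C(1+|k|)^{-2H}$, and the matrix $(\gamma_{j-k})_{0\le j,k<n}$ has operator norm
at most $C\kappa^2$;
\item[(e)] $\|\xi(X^\circ)\|_{L^2}\le C\|\xi\|$ for every finite linear combination $\xi$ of increments.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantities in (a)--(d) are Fourier coefficients of functions that are singular only at $0$. Let
$\xi=\int\varphi\,dx$ and $\xi'=\int\psi\,dx$ be unit vectors in $\cH_0$. The cross-spectral density of
their integer shifts is
\[
 f_{\xi\xi'}(\lambda)=c_H\sum_{l\in\ZZ}\bigl(\hat\varphi\,\overline{\hat\psi}\bigr)(\lambda+2\pi l)\,
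 |\lambda+2\pi l|^{1-2H}.
\]

\emph{Step 1 (the terms $l\ne0$ are smooth).} By Cauchy--Schwarz, the numbers
$b_l=\int_{|\mu-2\pi l|\le\pi}|\hat\varphi|$ satisfy $\sum_l(1+|l|)^{1-2H}b_l^2\le C$. Since $\varphi$
is unchanged by multiplication with a fixed smooth cutoff,
\[
 \sup_{|\lambda|\le4}|\hat\varphi^{(i)}(\lambda+2\pi l)|\le C_i\sum_{l'}(1+|l-l'|)^{-3}b_{l'} .
\]
By Young's inequality these suprema obey the same weighted bound as $b_l$. Hence, on $[-4,4]$,
\[
 f_{\xi\xi'}=c_H|\lambda|^{1-2H}\hat\varphi\,\overline{\hat\psi}+s_{\xi\xi'},
\]
where $\hat\varphi,\hat\psi,s_{\xi\xi'}$ are smooth with bounds independent of $\xi,\xi'$.

\emph{Step 2 (the singularities).} Say that $g$ has order $\alpha$ if
$|g^{(i)}(\lambda)|\le C_i|\lambda|^{\alpha-i}$ for all $i$ and $0<|\lambda|\le4$. The Fourier transform
$e$ of $\one_{[0,1]}$ has no zero in $[-4,4]$ and vanishes at $2\pi l$ for $l\ne0$. So, with
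$\Delta=\Delta_0$, we have $s_{\xi\Delta}(0)=0$, and $s_{\Delta\Delta}\ge0$ vanishes to second order at
$0$. Thus $1/f=1/f_{\Delta\Delta}$ has order $2H-1$. Put
\[
 a_\xi=\hat\varphi/e,\qquad g_\xi=f_{\xi\Delta}-a_\xi f=s_{\xi\Delta}-a_\xi s_{\Delta\Delta}.
\]
Both are smooth, and $g_\xi$ has order $1$. Then
\begin{align*}
 f_{\xi\Delta}/f&=a_\xi+g_\xi/f,\\
 f_{\xi\xi'}-f_{\xi\Delta}\overline{f_{\xi'\Delta}}/f
 &=\bigl(s_{\xi\xi'}-a_\xi\bar a_{\xi'}s_{\Delta\Delta}-a_\xi\bar g_{\xi'}-g_\xi\bar a_{\xi'}\bigr)
 -g_\xi\bar g_{\xi'}/f .
\end{align*}
The first function has Fourier coefficients $\xi(\Psi_k)$, and the second is the cross-spectral
density for $Z$. Up to smooth terms they have orders $2H$ and $1+2H$, while $f_{\xi\xi'}$ has order
$1-2H$.

\emph{Conclusion.} A periodic function that is a smooth function plus one of order $\alpha>-1$ on
$[-4,4]$ has Fourier coefficients $O((1+|k|)^{-1-\alpha})$. To see this, cut the singular part off
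smoothly at $|\lambda|\approx1/|k|$ and integrate by parts on the rest. This gives (a)--(c) and the
bound on $\gamma_k$; at $H=\frac12$, (c) holds by independence. The operator norm in (d) is bounded by
the row sums if $H<\frac12$, and by $\sup1/f$ if $H\ge\frac12$.

The variable $\xi(\bar X)$ corresponds to $f_{\xi\Delta}/f$, whose Fourier series converges
absolutely. This proves \eqref{eq:spline}. Finally, $\xi(X^\circ)$ corresponds to a partial sum of the
Fourier series of $\xi(\bar X)$. Partial sums are uniformly bounded on $L^2(f)$, because
$|\lambda|^{1-2H}$ is an $A_2$ weight \cite{HMW}. This gives (e).
\end{proof}

By (a), the restriction of $\Psi_k$ to $I_j$ has Cameron--Martin norm, and hence $q$-variation, at most
$C\rho(j-k)$. So \eqref{eq:spline} converges almost surely in $q$-variation on bounded intervals.

\section{Setup and moment lemmas}\label{sec:setup}

To keep the calculus finite-dimensional we fix a large integer $N$. In \eqref{eq:cell} every driver
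$x$ is replaced by its piecewise-linear interpolant on $N^{-1}\ZZ$. The mesh data $\cY(x)$ are then a
smooth function of finitely many increments of $x$, with derivatives of at most exponential growth.
All bounds are uniform in $N$, and we let $N\to\infty$ at the end.

By Lemma~\ref{lem:spline}(e) there is $\Lambda=\Lambda(H)\ge1$ such that $Z$ and all the processes
\[
 X^{r,\tau}=X^\circ+r(\bar X-X^\circ)+\sqrt\tau\,Z,\qquad r,\tau\in[0,1],
\]
are admissible in the following sense.

\begin{definition}[orders of magnitude]\label{def:O}
A centred Gaussian process $W$ in $\RR^d$ with independent components is \emph{admissible} if
$\|\xi(W)\|_{L^2}\le\Lambda\|\xi\|$ for all $\xi$. For a family of smooth Hilbert-valued functionals $F$
of finitely many increments, we write $F=\cO(a)$ if
\[
 \Bigl\|\partial_s^\alpha\big|_{s=0}F\Bigl(W^0+\sum_{i=1}^ks_iW^i\Bigr)\Bigr\|_{L^\nu}\le C_{k,\alpha,\nu}\,a
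\]
for all $k$, all multi-indices $\alpha$, all $\nu<\infty$ and all independent admissible
$W^0,\dots,W^k$. If $F$ also depends on $y\in\RR^m$, we require this for every $y$-derivative, with
the supremum over $y$ inside the norm. A quantity is \emph{negligible} if it has order $n^{-k}$ for
every $k$.
\end{definition}

Let $\partial_h$ be the derivative in the direction of a path $h$, and $D$ the gradient in $\cH$. Let
$X',Z'$ be independent copies of $X,Z$, with expectation $\E'$, and put
$\cL F=\E'[\partial_{Z'}^2F]$. Orders multiply under products, by Leibniz's rule and H\"older's
inequality. Since $\|DF\|^2=\E'|\partial_{X'}F|^2$, Jensen's inequality shows that
\[
 F=\cO(a)\quad\text{implies}\quad DF=\cO(a)\ \text{ and }\ \cL F=\cO(a).
\]
Tensors carry the Hilbert--Schmidt norm.

\subsection{The flow}
Let $\phi_{j,i}(y,x)$ be the flow of \eqref{eq:cell} from time $i$ to time $j$, and
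$\phi_j=\phi_{j+1,j}$. Let $\Sig_j$ be the signature of $(\beta t,x)$ over $I_j$, with time letter $0$.
For a word $w=i_1\cdots i_k$ put $V_w=V_{i_1}\cdots V_{i_k}\mathrm{id}$, where $V_1,\dots,V_d$ are the
columns of $V$. Rough path estimates enter only through the next lemma.

\begin{lemma}[flow bounds and the cell expansion]\label{lem:flow}
For $0\le i<j\le n$ we have $\phi_{j,i}(y,x)-y=\cO\bigl(((j-i)/n)^H\bigr)$. For $0\le j<n$,
\begin{equation}\label{eq:exp}
 \phi_j(y,x)=y+\sum_{1\le|w|\le3}\eps^{|w|}V_w(y)\langle w,\Sig_j(x)\rangle+\cO(\eps^4),
 \qquad\langle w,\Sig_j\rangle=\cO(1).
\end{equation}
If the coefficients are $C_b^\infty$ jointly in $y$ and a parameter $\theta$, these estimates may be
differentiated in $\theta$.
\end{lemma}

\begin{proof}
Rescale $[i,j]$ to $[0,1]$. This preserves admissibility and gives an equation of the form
\eqref{eq:cell}, with $\eps'=((j-i)/n)^H$ and some $\beta'\le1$. Let $U$ be the piecewise-linear
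interpolant of $(W^0,\dots,W^k)$ on the rescaled fine mesh.

\emph{Step 1 (moments of the lift).} We have $\|U_b-U_a\|_{L^2}\le C|b-a|^H$, which is all we need
if $H>\frac12$. Let $H<\frac12$. For each component,
\begin{equation}\label{eq:gag}
 \E\Bigl|\int\varphi\,dU^l\Bigr|^2\le C\iint_{\RR^2}|\varphi_u-\varphi_v|^2|u-v|^{2H-2}\,du\,dv .
\end{equation}
Indeed, for fBm this is an identity up to a constant, and interpolation replaces $\varphi$ by its
averages over the fine cells. Averaging increases the right side by at most a constant factor, by
Jensen's inequality: on a product of two distinct cells, the mean of the kernel is comparable to its
minimum.

Take $\varphi_u=\langle w,\Sig(U)_{a,u}\rangle\one_{[a,b]}(u)$, where $1\le|w|\le2$ and the letter $l$
does not occur in $w$. Then $\varphi$ is independent of $U^l$. By induction on $|w|$, Chen's identity
and hypercontractivity, $\|\varphi_u-\varphi_v\|_{L^2}\le C(b-a)^{(|w|-1)H}|u-v|^H$ on $[a,b]$. As
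$4H-2>-1$, \eqref{eq:gag} gives
\[
 \|\langle wl,\Sig(U)_{a,b}\rangle\|_{L^2}\le C(b-a)^{(|w|+1)H}.
\]
The shuffle identities express every other word of length at most $3$ through these words and the
increments. At $H=\frac12$ the same argument applies with $\int\varphi^2$ on the right of
\eqref{eq:gag}. In all cases, hypercontractivity and Kolmogorov's criterion \cite[App.~A]{FV} bound
every moment of the $p$-variation of the lift of $U$. In particular $\langle w,\Sig_j\rangle=\cO(1)$.

\emph{Step 2 (a good partition).} We argue as in \cite{CLL}. By Borell's inequality, with
probability at least $1-e^{-t^2/2}$ we can write $U=U'+h$, where the lift of $U'$ has $p$-variation at
most $C$ and $h$ has norm at most $t$ in the Cameron--Martin space of $U$. By admissibility, $h$
interpolates a path of norm at most $\Lambda t$ in $\cH^{k+1}$, so its $q$-variation is at most $Ct$.
Cut $[0,1]$ into at most $(Ct)^q+1$ intervals on which $h$ has $q$-variation at most $1$. By the
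translation estimate \cite[Thm.~9.33]{FV}, the lift of $U$ has $p$-variation at most $C'$ on each of
them. As $q<2$, the least number $\mathcal N$ of intervals with this last property has all
exponential moments, with uniform bounds.

\emph{Step 3 (derivatives).} Adjoin $\eps'$, the $s_i$ and $\theta$ to the state as constant
coordinates, cutting off $\eps'$ and the $s_i$ smoothly outside $[-2,2]$. On each good interval, the
derivatives of the flow of any fixed order $\ge1$ are bounded uniformly in the starting point
\cite[Prop.~11.11]{FV}. By the chain rule, the derivatives of the flow over $[0,1]$ are at most
$Ce^{C\mathcal N}$. Taylor's formula in $\eps'$ at $0$, with remainders of orders $1$ and $4$, gives the
two claims.
\end{proof}

It follows that $Y_j-Y_i=\cO(((j-i)/n)^H)$, that $J_{j,i}:=\partial_y\phi_{j,i}(Y_i,x)=\cO(1)$, and that
we may substitute $y=Y_j(x)$ in any $\cO$-estimate. Derivatives of $\phi_j$ are always taken before
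this substitution.

Let $V^+=V^\top(VV^\top)^{-1}$, so that $VV^+=I$. Applying $V^+$ to the terms beyond first order in
\eqref{eq:exp}, we obtain
\begin{equation}\label{eq:B}
 D\phi_j(Y_j,x)\,h=\eps V(Y_j)(\Delta_jh+B_jh),\qquad B_j\in\RR^d\otimes\cH_j,\quad B_j=\cO(\eps).
\end{equation}
By the chain rule,
\begin{equation}\label{eq:first}
 \partial_h\cY=\cJ(\Delta h+Bh),\qquad\text{where}\quad(\cJ v)_j=\eps\sum_{i<j}J_{j,i+1}V(Y_i)v_i .
\end{equation}
Here and below, cell indices run over $0,\dots,n-1$ unless stated otherwise.

\subsection{Integration by parts in the mesh increments}
For $v\in(\RR^d)^n$ put $\Psi v=\sum_j\Psi_jv_j$, and define $\partial_j$ by
$\partial_{\Psi v}=\sum_jv_j\cdot\partial_j$. Fix $W=X^{r,\tau}$ and evaluate all functionals at $W$.
Let $G$ range over the smooth functions of finitely many increments whose derivatives grow at most
exponentially. We say that a linear form in $G$ has \emph{cost} $c$ if it equals $\E[GS]$ for a random
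variable $S$, not depending on $G$, with $\|S\|_{L^2}\le Cc$. Three such forms occur in
\S\ref{sec:main} and \S\ref{sec:lamn}.

\begin{lemma}[three costs]\label{lem:cost}\leavevmode
\begin{enumerate}
\item[(i)] If $v_j=\cO(a_j)$, or more generally $\|v_j\|_{\mathbb D^{1,2}}\le Ca_j$, then
$\E\sum_jv_j\cdot\partial_jG$ has cost $\kappa(\sum_ja_j^2)^{1/2}$.
\item[(ii)] If $a_{jk}=\cO(\rho(j-k))$, then $\E\sum_{j,k}a_{jk}:\partial_j\partial_kG$ has cost $\sqrt n$.
\item[(iii)] Let $r=1$, and let $g_j\in\cH_j$ be deterministic with $\|g_j\|\le C$. Let $v_j=\cO(a)$ be of
the form $\psi(Y_j)$ or $\psi(Y_j)-\psi(Y_{j'})$, with $\psi\in C_b^\infty$. Then
$\E\sum_jg_j(W)\,v_j\cdot\partial_jG$ has cost $\sqrt n\,(a+\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the Wiener space of $X$, with divergence $D^*$. For $k=1,2$ we use the standard bound
$\E|(D^*)^ku|^2\le C\sum_{i\le k}\E\|D^iu\|^2$ \cite[Ch.~1]{Nualart}. Write $W=TX$, where $T$ has norm at
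most $\Lambda$ on $\cH$. A functional of order $\cO(a)$, evaluated at $W$, therefore has all Sobolev
norms $O(a)$. Shifting $X$ by $\Psi v$ adds $v_j$ to $\Delta_j$ for $0\le j<n$, and changes neither $Z$
nor the other increments. So $T\Psi v=\Psi v$, and $\partial_j$ is the Malliavin derivative along
$\Psi_j$.

(i) Take $S=D^*(\Psi v)$ and use the operator norm in Lemma~\ref{lem:spline}(d).

(ii) Take $S=(D^*)^2\sum a_{jk}\Psi_j\otimes\Psi_k$. Fixing $j-k$ and $j'-k'$ and applying Cauchy--Schwarz,
\[
 \E S^2\le C\sum_{j,k,j',k'}\rho(j-k)\rho(j'-k')|\gamma_{j-j'}\gamma_{k-k'}|
 \le Cn\|\rho\|_{\ell^1}^2\|\gamma\|_{\ell^2}^2 .
\]
The last norm is finite because $H>\frac14$.

(iii) The covariance of $W$ is that of $X$ minus $1-\tau$ times that of $Z$. Hence
\begin{equation}\label{eq:covW}
 |\langle T^*\xi,T^*\xi'\rangle|\le C\bar\rho(j-k)\|\xi\|\|\xi'\|\qquad(\xi\in\cH_j,\ \xi'\in\cH_k).
\end{equation}
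By \eqref{eq:first}, $DY_k$ is a sum over $i<k$ of $\cH_i$-valued terms of order $\cO(\eps)$. With
\eqref{eq:rho} this gives
\begin{equation}\label{eq:contr}
 \langle T^*D\psi(Y_k),T^*g_j\rangle=\cO(\eps+\beta)\qquad\text{for all }j,k.
\end{equation}
Now $g_j(W)v_j=D^*(v_jT^*g_j)+\langle T^*Dv_j,T^*g_j\rangle$. By (i) the second term costs
$\sqrt n\,\omega$. The first leads to $S=(D^*)^2\sum_jv_j\,T^*g_j\otimes\Psi_j$, and by \eqref{eq:covW}
\[
 \E S^2\le Ca^2\sum_{j,k}|\gamma_{j-k}|\,\bar\rho(j-k)\le Ca^2n.\qedhere
\]
\end{proof}

\section{The law of the mesh data: the rate $\delta^{2H-1/2}$}\label{sec:main}

\begin{theorem}[the Hellinger bound]\label{thm:main}
Let $H\in(\frac14,1)$. There is $C=C(H,d,m,L)$ such that, for every equation in $\mathcal V(L)$ and
every mesh,
\[
 \dH(P,\bar P)\le C\delta^{2H-1/2},\qquad\dH(P,P^\circ)\le C\delta^{\min(2H-1/2,\,H)}.
\]
\end{theorem}

We switch the residual $Z$ on continuously. This is a heat flow with generator $\frac12\cL$. The main
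point is that, on functions of the mesh data, $\cL$ equals a small differential operator in the mesh
increments alone.

\subsection{Transfer of the generator to the mesh increments}
By \eqref{eq:B} and Lemma~\ref{lem:spline}(a), the $d\times d$ matrices $A_{jk}=B_j\Psi_k$ satisfy
\[
 A_{jk}=\cO(\eps\rho(j-k))\qquad(0\le j<n,\ k\in\ZZ).
\]
With $A=(A_{jk})_{0\le j,k<n}$, formula \eqref{eq:first} gives $\partial_{\Psi v}\cY=\cJ(I+A)v$.

Fix a small $c_0>0$, and let $\mathcal U$ be the open set of paths on which $|A_{jk}|<c_0\rho(j-k)$ for
all $0\le j,k<n$. By \eqref{eq:rho} and the Neumann series, $K=(I+A)^{-1}$ exists on $\mathcal U$ and
$|K_{jk}|\le C\rho(j-k)$. The identities $\partial K=-K(\partial A)K$ and $K-I=-AK$ give
\begin{equation}\label{eq:K}
 K_{jk}=\cO(\rho(j-k)),\qquad(K-I)_{jk}=\cO(\eps\rho(j-k))\qquad\text{on }\mathcal U.
\end{equation}
Here ``on $\mathcal U$'' means that $\one_{\mathcal U}(W^0)$ is inserted in Definition~\ref{def:O}.

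Choose a smooth $\chi_0:\RR\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$,
and put
\[
 \chi=\prod_{j,k}\chi_0\bigl(|A_{jk}|^2/(c_0\rho(j-k))^2\bigr).
\]
Its support lies in $\mathcal U$. By Markov's inequality, $\{\chi\ne1\}$ has negligible probability
under every admissible process. The derivatives of $\chi$ vanish off this event, and their moments
grow at most polynomially in $n$. So $1-\chi$ is negligible in the sense of Definition~\ref{def:O}.

Let $z$ be a path with $\Delta_jz=0$ for $0\le j<n$, and put $u(z)=KBz$. By \eqref{eq:first},
\begin{equation}\label{eq:transfer}
 \partial_z\cY=\cJ Bz=\partial_{\Psi u(z)}\cY\qquad\text{on }\mathcal U.
\end{equation}
The next lemma is the second-order version of this identity.

\begin{lemma}[the transferred generator]\label{lem:gen}
For every smooth $F$, the functional $G=F(\cY)$ satisfies
\[
 \cL G=\sum_{j,k}a_{jk}:\partial_j\partial_kG+\sum_jb_j\cdot\partial_jG\qquad\text{on }\mathcal U,
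\]
with coefficients that do not depend on $F$. On $\mathcal U$,
\[
 a_{jk}=\cO(\eps^2\rho(j-k)),\qquad
 b_j(x)=\eps^2\sum_w(V^+V_w)(Y_j)\,g_{j,w}(x)+\cO(\eps^2(\eps+\beta)).
\]
The sum runs over the words of length $3$ without a time letter, and the $g_{j,w}\in\cH_j$ are
deterministic with $\|g_{j,w}\|\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1 (the identity).} Fix $x\in\mathcal U$ and $z$ as above. Let $u=u(z)$, and let $\dot Y_j$ be
the $j$-th entry of \eqref{eq:transfer}. For either of the fixed directions $h=z$ and $h=\Psi u$,
\[
 \partial_h^2Y_{j+1}=\partial_y\phi_j\,\partial_h^2Y_j+\partial_y^2\phi_j(\dot Y_j,\dot Y_j)
 +2\,\partial_yD\phi_j(\dot Y_j,h)+D^2\phi_j(h,h).
\]
Subtracting the two recursions gives $\partial_z^2\cY-\partial_{\Psi u}^2\cY=\cJ e(z)$, where
\begin{equation}\label{eq:e}
 e_j(z)=\eps^{-1}V^+(Y_j)\bigl[D^2\phi_j(z,z)-D^2\phi_j(\Psi u,\Psi u)
 +2\,\partial_yD\phi_j(\dot Y_j,z-\Psi u)\bigr].
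\end{equation}
The first derivatives of $\cY$ in the two directions agree, so the terms containing the Hessian of $F$
cancel, and
\[
 \partial_z^2G=\partial_{\Psi u}^2G+\partial_{\Psi Ke(z)}G .
\]
Set $z=Z'$ and average. This gives the identity, with $a_{jk}=\E'[u_j(Z')\otimes u_k(Z')]$ and
$b=K\,\E'e(Z')$.

\emph{Step 2 (the second-order coefficient).} Call a family of linear functionals $\xi_j$ of $z$,
depending on $x$, \emph{local of size $a$} if $\xi_j=\sum_i\xi_{ji}$, where $\xi_{ji}$ is $\cH_i$-valued
and of order $\cO(a\rho(j-i))$. By \eqref{eq:B} and \eqref{eq:K}, $u_j$ is local of size $\eps$.
Lemma~\ref{lem:spline}(b) and $\rho*\rho*\rho\le C\rho$ give the bound on $a_{jk}$.

\emph{Step 3 (the last two terms of \eqref{eq:e}).} By \eqref{eq:exp} and Lemma~\ref{lem:spline}(a),
\[
 D^2\phi_j(\Psi_k,\Psi_l)=\cO(\eps^2\rho(j-k)\rho(j-l)),\qquad
 \partial_yD\phi_j(\cdot,\Psi_k)=\cO(\eps\rho(j-k)).
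\]
The first bound and Step~2 give $\E'D^2\phi_j(\Psi u,\Psi u)=\cO(\eps^4)$. The second shows that
$\partial_yD\phi_j(\cdot,\Psi u(z))$ is local of size $\eps^2$. So is $\partial_yD\phi_j(\cdot,z)$, since
$\Delta_jz=0$ removes the first-order term of \eqref{eq:exp}. Also $\dot Y_j=(\cJ Bz)_j$ is a sum over
$i<j$ of $\cH_i$-valued terms of order $\cO(\eps^2)$. Lemma~\ref{lem:spline}(b) now gives
\[
 \E'\,\partial_yD\phi_j(\dot Y_j,Z'-\Psi u)=\cO\Bigl(\eps^4\sum_{i,l}\rho(i-l)\rho(j-l)\Bigr)=\cO(\eps^4).
\]

\emph{Step 4 (the first term of \eqref{eq:e}).} Its average is $\cL\phi_j$, which we compute from
\eqref{eq:exp}. For $|w|\le2$ we have $\cL\langle w,\Sig_j\rangle=0$. Indeed, a word with fewer than two
space letters is affine in $x$. The word $ii$ gives $\frac12(\Delta_jx^i)^2$, and $\Delta_jZ'=0$. A word
with two distinct space letters is bilinear in two components, and the components of $Z'$ are
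independent and centred.

For $|w|=3$ with a time letter, $\cL\langle w,\Sig_j\rangle$ is a constant of order $\beta$. For
$|w|=3$ without one, $\langle w,\Sig_j\rangle$ is a cubic form. So $\cL\langle w,\Sig_j\rangle$ is a linear
functional $g_{j,w}\in\cH_j$, and its norm is bounded because it is $\cO(1)$.

\emph{Conclusion.} Steps 3 and 4 show that $\E'e_j(Z')$ has the form claimed for $b_j$. In particular
it is $\cO(\eps^2)$. By \eqref{eq:K}, applying $K$ changes it by $\cO(\eps^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $F\in C_b^\infty$ and $G=F(\cY)$. We bound the cost of the derivative of $\E[\chi G]$ along two
segments of drivers, and convert these bounds into Hellinger bounds.

\emph{Step 1 (from $\bar X$ to $X$).} Let $W=X^{1,\tau}$. As $Z$ is independent of $\bar X$, the heat
equation and \eqref{eq:transfer} give
\[
 2\frac{d}{d\tau}\E[\chi G]=\E[\chi\cL G]
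 +2\,\E\sum_j\E'\bigl[\partial_{Z'}\chi\;u_j(Z')\bigr]\cdot\partial_jG+\E[G\,\cL\chi].
\]
The last two terms have negligible cost, by Lemma~\ref{lem:cost}(i) for the middle one. In the first
we insert Lemma~\ref{lem:gen}. The coefficients $\chi a_{jk}$ and $\chi b_j$ obey the bounds of that
lemma without restriction to $\mathcal U$, since $1-\chi$ is negligible. By Lemma~\ref{lem:cost}(ii), the
second-order part costs $\sqrt n\eps^2$. By (iii), so does the main term of $b_j$. By (i), the remainder
costs $\sqrt n\eps^2\omega$. Hence
\begin{equation}\label{eq:score}
 \frac{d}{d\tau}\E[\chi F(\cY)]=\E[F(\cY)S_\tau],\qquad\|S_\tau\|_{L^2}\le C\eta .
\end{equation}

\emph{Step 2 (from $X^\circ$ to $\bar X$).} Let $W=X^{r,0}$ and
$z=\bar X-X^\circ=\sum_{k\notin[0,n)}\Psi_k\Delta_k$. By \eqref{eq:transfer},
\[
 \frac d{dr}\E[\chi G]=\E\sum_j\chi u_j(z)\cdot\partial_jG+\E[G\,\partial_z\chi],\qquad
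 u_j(z)=\sum_i\sum_{k\notin[0,n)}K_{ji}A_{ik}\Delta_k .
\]
We have
\[
 \|\chi u_j(z)\|_{\mathbb D^{1,2}}\le C\eps\sum_{k\notin[0,n)}\rho(j-k)\le C\eps\,(1+\min(j,n-j))^{-2H}.
\]
Since $4H>1$, the first term costs $\kappa\eps=\delta^{\min(2H-1/2,H)}$ by Lemma~\ref{lem:cost}(i). By
\eqref{eq:first}, $DA_{jl}$ is a sum over $i$ of $\cH_i$-valued terms of order $\cO(1)$. So
Lemma~\ref{lem:spline}(a) bounds every $L^\nu$ norm of $\partial_zA_{jl}$ by $Cn$, and $\partial_z\chi$ is
negligible in $L^2$.

\emph{Step 3 (from costs to distances).} The integrated form of \eqref{eq:score} is an identity
between finite measures, so it holds for all bounded measurable $F$. For a finite Borel partition
$(E_i)$ put $p_i(\tau)=\E[\chi\one_{E_i}(\cY)]$. Split $\dot p_i=\alpha_i+\alpha_i'$ into the
contributions of $\{\chi=1\}$ and $\{\chi\ne1\}$. By Cauchy--Schwarz,
$\sum_i\alpha_i^2/p_i\le\E S_\tau^2$, and there are numbers $m_i>\int_0^1|\alpha_i'|$ with negligible
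sum. Differentiating $\sqrt{p_i+m_i}$ gives
\[
 \bigl|\sqrt{p_i(1)}-\sqrt{p_i(0)}\bigr|\le\int_0^1\frac{|\alpha_i|}{2\sqrt{p_i}}\,d\tau+2\sqrt{m_i}.
\]
By Minkowski's inequality the $\ell^2$ norm of the left side is at most $C\eta$. The Hellinger distance
is the supremum of these norms over partitions, and removing $\chi$ changes it by a negligible amount.
So the laws at $\tau=0$ and $\tau=1$ are within $C\eta$. Likewise the laws at the two ends of Step~2 are
within $C\kappa\eps$.

\emph{Conclusion.} As $N\to\infty$, the three laws converge weakly to $P$, $\bar P$ and $P^\circ$. For
$X$ this is the Wong--Zakai theorem \cite{CQ,FV}, and for the splines it is the continuity of Young
equations. The Hellinger distance is lower semicontinuous under weak convergence, and
$\eta\le\kappa\eps$.
\end{proof}

\subsection{The likelihood}
In this subsection $d=m$, and $\phi_j$ and $A$ refer to the Young equation driven by $\Psi v$, without
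the auxiliary mesh. Let $\varphi_n$ be the Gaussian density of $(\Delta_0,\dots,\Delta_{n-1})$.

\begin{corollary}[an explicit likelihood]\label{cor:lik}
There is $c>0$ such that, for large $n$ and all data $y=(y_1,\dots,y_n)$, the system
$\phi_j(y_j,\Psi v)=y_{j+1}$, $0\le j<n$, has at most one solution $v$ with $\max_j|v_j|<c/\eps$. Put
\[
 p_n(y)=\frac{\varphi_n(v)}{|\det(I+A(\Psi v))|\,\prod_{j<n}|\det\eps V(y_j)|}
\]
if there is such a solution, and $p_n(y)=0$ otherwise. Then, uniformly over $\mathcal V(L)$,
\[
 \sup_E\Bigl|P(E)-\int_Ep_n\Bigr|\le C\delta^{\min(2H-1/2,\,H)}.
\]
\end{corollary}

\begin{proof}
Let $Q$ be the convex set $\{\max_j|v_j|<c/\eps\}$. On each cell, $\Psi v$ has $q$-variation at most
$C\max_j|v_j|$. Let $y_t$ be the solution on $I_j$ started from $y_j$, and $J_{j+1,t}$ its Jacobian. Then
\[
 \eps^{-1}V(y_j)^{-1}D\phi_j\,h-\Delta_jh=V(y_j)^{-1}\int_{I_j}\bigl(J_{j+1,t}V(y_t)-V(y_j)\bigr)\,dh_t .
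\]
For $v\in Q$, Young's estimates bound the supremum and the $q$-variation of the integrand by
$C(c+\delta)$. So, for small $c$ and $\delta$, the map
$v\mapsto(\eps^{-1}V(y_j)^{-1}\phi_j(y_j,\Psi v))_j$ differs on $Q$ from the identity by a
$\frac12$-Lipschitz map in the maximum norm. This gives uniqueness and the invertibility of $I+A$.

The map $v\mapsto\cY(\Psi v)$ is therefore a diffeomorphism of $Q$ onto its image. Its derivative is
$\cJ(I+A)$, and $\cJ$ is block triangular with diagonal blocks $\eps V(y_j)$. So $p_n$ is the density of
the image of $\one_Q\varphi_n$. The Gaussian mass outside $Q$ is negligible, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{The rate is sharp, and linear interpolation fails}\label{sec:sharp}

Let $\sigma\in C_b^\infty(\RR)$ equal the identity on $[-2,2]$. In the original units, consider
\begin{equation}\label{eq:ex}
 dY^1=dX^1,\quad dY^2=dX^2,\quad dY^3=dX^3+\tfrac12\bigl(\sigma(Y^1)\,dX^2-\sigma(Y^2)\,dX^1\bigr),
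 \qquad Y_0=0.
\end{equation}
This equation belongs to some $\mathcal V(L)$.

\begin{theorem}[lower bounds]\label{thm:sharp}
For equation \eqref{eq:ex}:
\begin{enumerate}
\item[(i)] if $H\in(\frac14,1)$, there is $c>0$ with $\dTV(P,\bar P)\ge c\,\delta^{2H-1/2}$ for all large $n$;
\item[(ii)] if $H\in(\frac14,\frac12)$, then $\dTV(P,P^{\rm lin})\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A quadratic statistic detects the conditional variance of the areas, and a cubic one detects their
conditional mean. The data determine $\Delta_j^1$, $\Delta_j^2$ and
\[
 U_j=\eps^{-1}(Y^3_{j+1}-Y^3_j)-\tfrac12(Y_j^1\Delta_j^2-Y_j^2\Delta_j^1).
\]
Let $\cA_j(x)$ be the L\'evy area of $(x^1,x^2)$ over $I_j$, for the driver $x$. If $|Y^1|,|Y^2|\le2$ on
$I_j$, then
\begin{equation}\label{eq:U}
 U_j=\Delta_j^3+\eps\cA_j(x).
\end{equation}

\emph{Step 1 (the statistic for (i)).} Write $\nabla U_j=U_{j+1}-U_j$. Let $E$ be the event that
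$|Y_j^1|,|Y_j^2|\le1$ for all $j\le n$. It depends only on the mesh increments of $X^1,X^2$, and its
probability is bounded below. Put
\[
 T(x)=\one_E\,n^{-1/2}\sum_{j<n-1}\bigl[(\nabla\Delta_j^3+\eps\nabla\cA_j(x))^2-\E(\nabla\Delta_0^3)^2\bigr].
\]
For $x=X$ and for $x=\bar X$, the path $\eps x$ oscillates by at most $1$ on every cell, off an event of
negligible probability. By \eqref{eq:U}, $T(x)$ then equals one fixed function of the data. So the laws
of $T(X)$ and $T(\bar X)$ are within $\dTV(P,\bar P)+o(\eta)$ in total variation. By
Theorem~\ref{thm:main} they are within $C\eta$ in Hellinger distance.

Both variables are bounded in $L^4$. Indeed, the sequence $\nabla\Delta^3$ has summable covariances and
is independent of the areas. After expanding the square, hypercontractivity bounds the three terms by
$C$, $C\eps$ and $C\eta$.

\emph{Step 2 (its mean).} By bilinearity, $\cA_j(X)$ is the sum of $\cA_j(\bar X)$, a term linear in $Z$,
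and $\cA_j(Z)$, each defined as an $L^2$ limit along fine interpolants. Given the mesh increments, these
three terms are orthogonal. Therefore
\[
 \E T(X)-\E T(\bar X)\ge\mathbb P(E)\,\eps^2\,\frac{n-1}{\sqrt n}\;\E\bigl(\nabla\cA_0(Z)\bigr)^2\ge c\eta .
\]
To see that the last expectation is positive, take $h^1,h^2\in C_c^\infty(0,1)$ enclosing a nonzero area.
They vanish at the integers, so their Wiener integrals against $X^1$ and $X^2$ are functions of $Z$. The
covariance of the product of these integrals with $\nabla\cA_0(Z)$ is $-\cA_0(h^1,h^2)\ne0$.

Now split the difference of the means at $|T|=t$, and use Cauchy--Schwarz and the $L^4$ bound on
$\{|T|>t\}$. This gives
\[
 c\eta\le2t\bigl(\dTV(P,\bar P)+o(\eta)\bigr)+C\eta/t .
\]
A large fixed $t$ proves (i).

\emph{Step 3 (proof of (ii)).} Let $n'=\lfloor n^{H+1/2}\rfloor$, so that $n'/n\to0$ and
$n'\eps^2\to\infty$. Under both laws, \eqref{eq:U} holds for all $j\le n'$ with probability tending to
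$1$. Consider
\[
 T'=\frac1{n'\eps}\sum_{j<n'}U_j\,\Delta_j^1\,\Delta_{j+1}^2 .
\]
The part coming from $\Delta_j^3$ is centred with variance $O(1/(n'\eps^2))$. So $T'\to0$ in probability
under $P^{\rm lin}$, where the areas vanish. Under $P$, the ergodic theorem gives the limit
\[
 \E[\cA_0\Delta_0^1\Delta_1^2]=\cA_0(h_0,h_1)=\int_0^1\bigl(h_0-\tfrac12\bigr)h_1'\,dt,\qquad
 h_k(t)=\E[X_t^1\Delta_k^1].
\]
Here $h_0(t)=\frac12(1+t^{2H}-(1-t)^{2H})$ is strictly increasing with mean $\frac12$, and
$h_1'(t)=H\bigl((2-t)^{2H-1}-(1-t)^{2H-1}\bigr)$ is strictly decreasing. By Chebyshev's integral
inequality the limit is negative. So $T'$ separates the two laws.
\end{proof}

\begin{remark}[the role of ellipticity]\label{rem:ell}
If $dX^3$ is removed from \eqref{eq:ex}, the data reveal the areas. By Step~2, the averages of
$(\nabla\cA_j)^2$ over $j<n'$ have different limits under $X$ and $\bar X$. So $\dTV(P,\bar P)\to1$, and
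Theorem~\ref{thm:main} fails without ellipticity.
\end{remark}

\section{Local asymptotic mixed normality}\label{sec:lamn}

Let $d=m$. Let $V_0^\theta(y)$ and $V^\theta(y)$ be $C_b^\infty$ jointly in $y$ and a finite-dimensional
parameter $\theta$, with $V^\theta$ uniformly elliptic, and let $y_0$ be fixed. Write $P_\theta$ for the
true law of the mesh data. Fix $\theta$ and put
\[
 M_i=(V^\theta)^{-1}\partial_{\theta_i}V^\theta,\qquad
 \mathcal I_{n,ik}=\frac1n\sum_{j<n}\tr(M_iM_k^\top+M_iM_k)(Y_j).
\]
Under $P_\theta$ this is a Riemann sum for the matrix $\mathcal I$ of Main result~3.

\begin{theorem}[the LAMN property]\label{thm:lamn}
Let $H\in(\frac14,1)$. There are statistics $\xi_n$ such that, for every $h$,
\[
 \log\frac{dP_{\theta+h/\sqrt n}}{dP_\theta}=h\cdot\xi_n-\tfrac12h\cdot\mathcal I_nh+o_{P_\theta}(1).
\]
Under $P_\theta$, the pair $(\xi_n,\mathcal I_n)$ converges in law to $(\mathcal I^{1/2}\mathcal G,\mathcal I)$,
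where $\mathcal G$ is a standard Gaussian vector independent of $\mathcal I$.
\end{theorem}

As usual, the likelihood ratio is the density of the absolutely continuous part.

\begin{proof}
We represent the score by Lemma~\ref{lem:cost}, approximate it by a quadratic form in the data, and
integrate in the parameter. Let $M=\sum_ih_iM_i$ and $I_n=h\cdot\mathcal I_nh$. In Steps 1--3 the driver
is $X$, interpolated on $N^{-1}\ZZ$, and the parameter is $\theta+sh/\sqrt n$. All bounds are uniform in
$N$, in $s\in[0,1]$ and in bounded $h$.

\emph{Step 1 (the score).} By \eqref{eq:exp} and $n^{-1/2}\le\eps+\beta$,
\[
 \partial_s\cY=n^{-1/2}\cJ v,\qquad v_j=M(Y_j)\Delta_j+\cO(\eps+\beta).
\]
On $\mathcal U$ this is the derivative of $\cY$ along $n^{-1/2}\Psi Kv$. By \eqref{eq:K}, $\chi(Kv)_j$ has
the same expansion as $v_j$, and $\partial_s\chi$ is negligible. Hence
\begin{equation}\label{eq:Ss}
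 \frac d{ds}\E[\chi F(\cY)]=\E[F(\cY)S_s],\qquad S_s=n^{-1/2}D^*(\chi\Psi Kv)+\partial_s\chi .
\end{equation}
Split $\{0,\dots,n-1\}$ into $\ell$ consecutive blocks of nearly equal length, and let $\bar j$ be the
first index of the block of $j$. Then $M(Y_j)-M(Y_{\bar j})=\cO(\ell^{-H})$. By Lemma~\ref{lem:cost}(i)
and (iii), we may replace $\chi(Kv)_j$ by $M(Y_{\bar j})\Delta_j$ in $S_s$, with an $L^2$ error
$O(\ell^{-H}+\omega)$.

Since $\bar j\le j$, formula \eqref{eq:first} gives
$\partial_jY_{\bar j}=\eps\sum_{i<\bar j}J_{\bar j,i+1}V(Y_i)A_{ij}=\cO(\eps^2)$. Writing out the
divergence, we obtain
\[
 S_s=n^{-1/2}\sum_j\bigl[\zeta_j\cdot M(Y_{\bar j})\Delta_j-\tr M(Y_{\bar j})\bigr]
 +O_{L^2}(\ell^{-H}+\omega+\eta).
\]

\emph{Step 2 (a finite filter).} Choose a real even trigonometric polynomial
$\hat c=\sum_kc_ke^{ik\lambda}$, divisible by $|1-e^{i\lambda}|^2$, with $\|\hat cf-1\|\le1/\ell$ in
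$L^2(d\lambda/2\pi)$. This is possible because $|1-e^{i\lambda}|^2f$ is bounded and almost everywhere
positive. Put $\zeta_j^c=\sum_kc_k\Delta_{j+k}$ and $\mu=\int\hat cf\,d\lambda/2\pi$, so that
$|\mu-1|\le1/\ell$.

The sequence $\zeta-\zeta^c$ has spectral density $(1-\hat cf)^2/f$, and its cross-spectral density with
$\Delta$ is $1-\hat cf$. One of $f$ and $(1-\hat cf)^2/f$ is bounded, and the other is integrable. By the
theorems of Isserlis and Fej\'er, each entry of $\sum_j(\zeta_j-\zeta_j^c)\otimes\Delta_j$, summed over one
block, has variance at most $(2\ell^{-2}+o(1))\,n/\ell$. Define
\[
 Q_n(v)=n^{-1/2}\sum_j\Bigl[\sum_kc_k\,v_{j+k}\cdot M(Y_{\bar j})v_j-\mu\tr M(Y_{\bar j})\Bigr],
\]
omitting the boundedly many $j$ for which some $j+k$ leaves $[0,n)$. Since $M(Y_{\bar j})$ is bounded and
constant on each block,
\begin{equation}\label{eq:Q1}
 \limsup_n\E|S_s-Q_n(\Delta)|\le C(\ell^{-H}+\ell^{-1/2})\le C\ell^{-1/4}.
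\end{equation}

\emph{Step 3 (observable increments).} Put
$\tilde\Delta_j=\eps^{-1}V^\theta(Y_j)^{-1}(Y_{j+1}-Y_j-\delta V_0^\theta(Y_j))$. By \eqref{eq:exp},
\[
 \tilde\Delta_j=\Delta_j+\frac s{\sqrt n}M(Y_j)\Delta_j+\eps\sum_w\psi_w(Y_j)\langle w,\Sig_j\rangle
 +\cO\Bigl(\eps^2+\frac1n+\frac\beta{\sqrt n}\Bigr),
\]
where $w$ runs over the words of length $2$ without a time letter and $\psi_w\in C_b^\infty$. Insert this
into $Q_n$, with $\ell$ fixed. The remainder, and the products of two corrections, contribute $o(1)$ in
$L^1$.

The terms linear in the third summand are finitely many expressions
$\eps n^{-1/2}\sum_j\psi(Y_j)\sigma_j\Delta^i_{j+k}$, each summed over an interval of indices and
multiplied by a bounded random factor. Here $\sigma_j=\langle w,\Sig_j\rangle$ is a quadratic form. So,
viewing $\Delta^i_{j+k}$ on the right as an element of $\cH_{j+k}$,
\[
 \sigma_j\Delta^i_{j+k}=D^*z_j,\qquad z_j=\sigma_j\Delta^i_{j+k}+g_j,
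\]
where $g_j\in\cH_j$ is the linear functional $\langle D\sigma_j,\Delta^i_{j+k}\rangle$, of bounded norm. Write
\[
 \psi(Y_j)D^*z_j=D^*(\psi(Y_j)z_j)+\langle D\psi(Y_j),z_j\rangle .
\]
By Lemma~\ref{lem:spline}(c), \eqref{eq:rho} and \eqref{eq:contr}, the sum over $j$ has $L^2$ norm at most
$C\bigl(n^{\max(1/2,H)}+n(\eps+\beta)\bigr)$. After multiplication by $\eps n^{-1/2}$ this is
$O(\eps+n^{-1/2}+\eta)$, which tends to $0$.

The terms linear in the second summand add up to
\[
 \frac sn\sum_{j,k}c_k\bigl[M(Y_{j+k})\Delta_{j+k}\cdot M(Y_{\bar j})\Delta_j
 +\Delta_{j+k}\cdot M(Y_{\bar j})M(Y_j)\Delta_j\bigr].
\]
Freeze the weights on intervals of length $\sqrt n$, by Lemma~\ref{lem:flow}, and apply the ergodic
theorem on each interval. Since $\sum_kc_k\E[\Delta_{j+k}\otimes\Delta_j]=\mu I$, the result is
$sI_n+O(\ell^{-1/4})+o(1)$ in $L^1$.

The statistic $Q_n(\tilde\Delta)$ is linear in $h$, and we write it as $h\cdot\xi_{n,\ell}$. With
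\eqref{eq:Q1} we have shown that
\begin{equation}\label{eq:Q2}
 \limsup_n\ \sup_{s,N}\ \E|S_s-h\cdot\xi_{n,\ell}+sI_n|\le C\ell^{-1/4}.
\end{equation}

\emph{Step 4 (the limit law).} Let $s=0$. By Step~3 and Fatou's lemma as $N\to\infty$, we have
$h\cdot\xi_{n,\ell}=Q_n(\Delta)+o_{L^1}(1)$ for the true equation. After a summation by parts, the block
sums of $\zeta_j^c\otimes\Delta_j$ are, up to boundary terms, quadratic forms in $\nabla\Delta$, whose
covariances are summable. The Breuer--Major theorem \cite{BM} gives their joint asymptotic normality,
with independent limits for different blocks. They lie in the second chaos after centring, so the limits
are also independent of the driver \cite{PecTud}.

Hence, in the original time units and jointly with $Y$, the variable $h\cdot\xi_{n,\ell}$ converges to a
mixed normal variable with conditional variance
\[
 \|\hat cf\|^2\,\frac1\ell\sum_{i<\ell}\tr(MM^\top+M^2)(Y_{i/\ell}).
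\]
This tends to $h\cdot\mathcal Ih$ as $\ell\to\infty$. By a diagonal argument there is a sequence
$\ell_n\to\infty$, independent of $h$, such that $\xi_n=\xi_{n,\ell_n}$ has the stated limit law and the
supremum in \eqref{eq:Q2} tends to $0$ along $\ell=\ell_n$.

\emph{Step 5 (integration in $s$).} Write $\xi=h\cdot\xi_n$ and fix $\vartheta\in C_c^\infty(\RR)$. For
$F\in C_b^\infty$ with $|F|\le1$, put
\[
 G_s=F(\cY)\,\vartheta(\xi)\,e^{-s\xi+s^2I_n/2}.
\]
Both $G_s$ and $\xi G_s$ are uniformly bounded. By \eqref{eq:Ss} and Step~4,
\[
 \frac d{ds}\E[\chi G_s]=\E[G_s(S_s-\xi+sI_n)]+o(1)=o(1),
\]
uniformly in $F$, $s$ and $N$. Integrate over $s$, remove $\chi$, and let $N\to\infty$. This shows that
the signed measure
\[
 \vartheta(\xi)\bigl(e^{-\xi+I_n/2}P_{\theta+h/\sqrt n}-P_\theta\bigr)
\]
tends to $0$ in total variation. Since $\xi$ is tight under $P_\theta$ and $\vartheta$ is arbitrary, the
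expansion follows.
\end{proof}

\section{Discussion and open questions}\label{sec:disc}

\paragraph{Summary.} For an elliptic equation, the part of the driver that cannot be predicted from
the mesh is asymptotically invisible in the mesh data. The two rough exponents of \cite{Huber} acquire a
statistical meaning: $\delta^{2H-1/2}$ is a distance between experiments, and $\delta^{4H-1}$ is its
square. Since Hellinger affinities multiply, $k$ independent trajectories cannot distinguish $P$ from
$\bar P$ if $k\delta^{4H-1}\to0$. For equation \eqref{eq:ex} they can if $k\delta^{4H-1}\to\infty$.

\paragraph{Open questions.}

\emph{(i) Unknown $H$.} Our constants are for fixed $H$. Joint inference on $H$ and $\theta$ should
require a non-diagonal rate matrix, as in \cite{BF}.

\emph{(ii) Long horizons.} The time interval is fixed. Efficient estimation of the drift would need
versions of Lemmas~\ref{lem:flow} and~\ref{lem:cost} on growing intervals.

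\emph{(iii) Degenerate equations.} By Remark~\ref{rem:ell}, the spline does not suffice when the data
see the areas. We do not know the least amount of information per cell that must then be kept.

\end{document}
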